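# The Disordered Phase of a Two-Dimensional Lattice Microemulsion Model Reaches Zero Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature phase diagram of the Ciach–Høye–Stell model on the square lattice is studied rigorously for strong surfactant. Oil/water coexistence is shown to be separated from the lamellar phase by a strip of disordered fluid that extends to zero temperature. In the strip the free energy is analytic, the periodic Gibbs state is unique, and correlations decay exponentially. The limiting correlation function is found exactly, and the boundary of oil/water coexistence is located up to a constant factor. The surfactant density on this boundary vanishes exponentially with the inverse temperature.

## I. Introduction

A surfactant can lower the tension of an oil–water interface almost to zero. The interfaces may then stack into layers, or they may wander and form a disordered fluid with large domains. In two dimensions the outcome depends on fluctuations that mean-field theory leaves out.

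This paper treats the question for the lattice model of Ciach, Høye and Stell (CHS) [1]. Its phase diagram has been studied by mean-field theory [2] and by simulation [3]. Slotte [4] improved the mean-field theory by first summing out the surfactant orientations. For the couplings $K=0$, $A=3J$ he also estimated the critical line and a tricritical point by Monte Carlo methods. He left the transition to the structured phases unresolved, and expected these phases to border on oil/water coexistence along a first-order line.

Related two-dimensional models have been studied numerically [5,6]. To my recollection, the suggestion that the disordered fluid may reach $T=0$ goes back to that work. The rigorous results on microemulsion models that I know of [7,8] concern ordered phases, and expand around ground states.

Here I prove that the disordered fluid of the CHS model reaches $T=0$, for a range of couplings that includes those simulated in Ref. [4]. At low temperature, oil/water coexistence therefore does not end in a transition to the lamellar phase.

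The proof expands around a solvable ensemble of interfaces, a lattice version of the rectangular polygonal Markov field of Arak and Surgailis [9]. The description of that field by particles that are born, turn and annihilate is theirs. Its reversibility is studied in Ref. [10], and Schreiber [11] proved exponential decay of its edge correlations. Expansions around nearly independent blocks go back to Olivieri and Picco [12]. The main work here is to control the CHS model uniformly as the domain size diverges.

Section II defines the model and states the result. Section III rewrites the model as a gas of lines, and Section IV introduces the solvable ensemble. The disordered phase is treated in Section V and the ordered phases in Section VI. Section VII discusses the phase diagram.

## II. The model

Each site of $\mathbb Z^2$ holds either *solvent*, that is, oil or water with *color* $\sigma_i=\pm1$, or a surfactant with $\sigma_i=0$. A surfactant points along one of the four unit lattice vectors, denoted $a_i$. With the couplings of Ref. [4],

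$$
\mathcal H=-\sum_i(H\sigma_i+\mu\sigma_i^2)-\sum_{\langle ij\rangle}(J\sigma_i\sigma_j+K\sigma_i^2\sigma_j^2)-A\sum_{i:\,\sigma_i=0}(\sigma_{i+a_i}-\sigma_{i-a_i}).\tag{1}
$$

I assume throughout that

$$
H=0,\qquad |K|<J,\qquad A>2(J+K).\tag{2}
$$

Put $W=J+K$, $\alpha=A/W>2$ and $\gamma=2J/W>1$. Define $u$, $\mu_0$ and $\lambda$ by

$$
u=e^{-W/k_BT},\qquad \mu_0=2A-3W,\qquad \mu=\mu_0+\lambda\,k_BT\,u .\tag{3}
$$

For a surfactant at $i$, let $s_i$ be its number of solvent neighbors, and let $d_i=2-\sigma_{i+a_i}+\sigma_{i-a_i}$. Call an oil–water bond *bare*, and let $N_b$ count these bonds. The number of bonds touching a surfactant is $\sum_i(2+s_i/2)$. The Boltzmann weight relative to pure solvent is therefore

$$
w=u^{\gamma N_b}\prod_{i:\,\sigma_i=0}e^{-\lambda u}\,u^{(s_i-2)/2+\alpha d_i}.\tag{4}
$$

**Theorem.** *Assume (2). There are positive constants $\delta,\lambda_1,C,T_0$ such that the following hold for $0<T<T_0$.*

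*(a) If $|\lambda-3|\le\delta$, the free energy is analytic in $T$ and in all parameters of (1). There is exactly one periodic Gibbs state. Its truncated correlations decay exponentially, with correlation length at most $C/u$.*

*(b) In this state, as $T\to0$, $\lambda\to3$ and $ux\to(r_1,r_2)$,*

$$
\langle\sigma_0\sigma_x\rangle\to e^{-2|r_1|-2|r_2|}.\tag{5}
$$

*(c) If $\lambda\ge3$, every periodic Gibbs state has surfactant density $\rho_s\le Cu$.*

*(d) If $\lambda\ge\lambda_1$, there are translation-invariant Gibbs states with $\langle\sigma\rangle\ge\frac12$ and with $\langle\sigma\rangle\le-\frac12$.*

*(e) For each fixed $\mu$ slightly below $\mu_0$, there are eight lamellar Gibbs states once $T$ is sufficiently low.*

Parts (a)–(c) are the main results. Parts (d) and (e) use standard contour methods. In the proofs, $C$ and $c$ are positive constants that depend at most on $\alpha$ and $\gamma$.

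## III. Correspondence with a gas of lines

A surfactant is *satisfied* if $d_i=0$. Unsatisfied surfactants and bare bonds are *defects*.

Adjacent satisfied surfactants have the same axis, perpendicular to the bond between them. They therefore form maximal straight runs, called *rods*. A rod of one site runs perpendicular to its axis. The south or west end of a rod is its *tail*, and the other end is its *head*.

### A. Joints

A *joint* is a plaquette with rod sites on one diagonal and solvents of opposite colors on the other. It links the two rod ends that face into it.

Each end has at most one joint, and an end without a joint shares a plaquette with a defect. To see this, take a vertical head at $(0,0)$. If $(0,1)$ is a surfactant, it is a defect. Otherwise suppose, by symmetry, that $(0,1)$ has the color of $(1,0)$. The right plaquette is then not a joint. In the left plaquette, $(-1,0)$ and $(0,1)$ have opposite colors. Hence $(-1,1)$ is a defect, an endpoint of a bare bond, or a rod site completing a joint.

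An end without a joint is called *blocked*. Assign it to one such defect by a fixed rule.

Up to interchanging the axes, there are four kinds of joint:

- a *jog* links a vertical head at $(x,y)$ to a vertical tail at $(x\pm1,y+1)$;
- a *turn* links that head to a horizontal tail at $(x+1,y+1)$;
- a *collision* links that head to a horizontal head at $(x-1,y+1)$;
- a *birth* links a vertical tail at $(x,y+1)$ to a horizontal tail at $(x+1,y)$.

Rods linked by jogs and turns form directed *lines*, which do not cross. Each step of a line raises the *level* $x+y$ by 0, 1 or 2. A maximal part of a line without turns is a *strand*.

### B. Weights

In (4), a rod end facing solvent carries a factor $u^{1/2}$. Give this factor to every rod end, and compensate at the unsatisfied surfactants. Each rod then has weight $u$, apart from the factors $e^{-\lambda u}$. An unsatisfied surfactant with $m_i\le4-s_i$ neighboring rod sites has weight $u^{e_i}$, where

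$$
e_i=\tfrac12(s_i-2)+\alpha d_i-\tfrac12m_i\ \ge\ s_i-3+\alpha d_i .\tag{6}
$$

Connect defects that share a plaquette, and call the connected sets *knots*. Every defect has a positive exponent, and every knot has total exponent greater than 1. Indeed $\gamma>1$, and (6) exceeds 1 unless $d_i=s_i=1$. In that case there are two possibilities.

- If $m_i\le2$, then $e_i\ge\alpha-\frac32>\frac12$. The site has an unsatisfied neighbor, whose exponent also exceeds $\frac12$.
- If $m_i=3$, then $e_i=\alpha-2>0$. The three rods force opposite colors on the two diagonal sites beside the solvent neighbor. The knot therefore also contains a bare bond.

A knot *touches* a rod site if they share a plaquette. If it touches none, all its $m_i$ vanish and every exponent exceeds 1. Such a knot has at least two defects or is an isolated surfactant. In either case its total exponent exceeds 2.

Include in the description of a knot $\kappa$ the states in its plaquettes and its list of blocked ends. The knot *emits* the lines that begin at its blocked tails. Let $\omega(\kappa)$ be the product of its defect weights, times $u$ for each emitted line.

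Call $\kappa$ *attached* if it touches a rod and emits nothing. Attach it, by a fixed rule, to a lowest-level rod site that it touches. Call all other knots *roots*.

There are at most $C^s$ knots with $|\kappa|=s$ defects next to a given site. For any fixed $\theta$, the sums over such knots therefore satisfy

$$
\sum_{\rm attached}e^{\theta|\kappa|}\omega(\kappa)=o(u),\qquad
\sum_{\rm roots}e^{\theta|\kappa|}\omega(\kappa)=o(u^2).\tag{7}
$$

With $N_s$ surfactants, (4) becomes

$$
w=e^{-\lambda uN_s}\,u^{\#{\rm jogs}+\#{\rm turns}+2\#{\rm births}}\prod_\kappa\omega(\kappa).\tag{8}
$$

The rods, joints, knots and boundary colors determine the configuration. From any solvent site not next to an unsatisfied surfactant, one can move west along a bond, west across a vertical rod, or southwest past the head of a horizontal rod. The color change is known at each move. The path ends at a knot or at the boundary, where the color is known.

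## IV. A solvable line process

A straight step costs $e^{-\lambda u}$, while the two jogs together contribute a factor of about $1+2u$ per step. At $\lambda=3$ the effective cost per step is thus $e^{-u}$, and each corner costs $u$. These are the leading-order weights of the following process.

Lines occupy lattice bonds. Each site receives occupation numbers $l,b\in\{0,1\}$ from the west and south, and sends $r,t$ to the east and north. The rules are:

- an empty site creates two lines with probability $u^2/(1-u)^2$;
- a single line turns with probability $u/(1-u)$, and otherwise goes straight;
- two incoming lines annihilate.

Let $\nu$ be the Bernoulli measure of density $u$. If $(l,b)$ has law $\nu$, the local configurations have probabilities

$$
1-2u\ \ \text{(empty)},\qquad u(1-2u)\ \ \text{(each straight line)},\qquad u^2\ \ \text{(each corner)}.\tag{9}
$$

Hence $(r,t)$ also has law $\nu$.

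In a rectangle with Bernoulli input, the joint law is the product of the weights (9), divided by the Bernoulli weights of the internal bonds. It is invariant under both reflections. In particular, the bonds crossed by any monotone staircase are independent.

The process forgets everything about its input except the parity of the number of lines.

**Lemma 1.** *Let $\epsilon>0$. Take $L$ large and then $u$ small. For a square of side $\lfloor L/u\rfloor$ and any input with at most $2L^4$ lines, the law of the output is within $\epsilon$ in total variation of $\nu$ conditioned on the parity of the input.*

The proof is in the Appendix.

## V. Block expansion in the disordered phase

Constants are chosen in this order: first a large $\theta$, then a large $L$, and finally small $u$ and $|\lambda-3|$. From now on $o(1)$ refers to $u\to0$ and $\lambda\to3$ at fixed $\theta$ and $L$. Put

$$
n=\lfloor L/u\rfloor,\qquad D=\sqrt n,\qquad N_0=L^4 .
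$$

### A. Blocks

The *cuts* $x\in n\mathbb Z+\frac12$ and $y\in n\mathbb Z+\frac12$ divide the lattice into blocks $(in,(i+1)n]\times(jn,(j+1)n]$. Such a block lies in *layer* $i+j$.

A *leg* is the $2\times(n+2)$ strip that straddles one side of a block, including the two corner plaquettes. The west and south legs are the input of the block, and the other two are its output. A leg is *regular* if:

- its two rows are identical and it has no bare bond;
- its surfactants are satisfied and have their axes along the leg, so that rods cross it at right angles;
- there are at most $N_0$ such rods, at distance at least $D$ from one another and from the corners.

A regular leg is specified by the positions of these rods and one corner color.

For a block $B$ with given legs, take the factors of (4) belonging to $B$, sharing bonds across cuts equally. Sum over the sites of $B$ outside the legs, and multiply by

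$$
e^{-u^2n^2}u^{(N_{\rm out}-N_{\rm in})/2}.
$$

Here $N_{\rm in}$ and $N_{\rm out}$ count the rods crossing regular input and output legs. Call the result $M_B$. Write $M=M^{\rm reg}+M^{\rm irr}$, according to whether all four legs are regular.

The added powers of $u$ cancel between adjacent blocks. Consider a union $U$ of $|U|$ blocks with regular boundary legs. A configuration in $U$ has weight $e^{-u^2n^2|U|}$ times (8), with no extra factor for lines that enter or leave.

Next define a stochastic kernel $\Pi$ on regular legs. It chooses the northeast corner color by a fair coin. It then draws each output leg from $\nu$, conditioned on being regular and on the parity required by its two corner colors. The conditioning event has probability at least $\frac13$. Set $\Pi=0$ if any leg is irregular.

In a large box of blocks, give the west and south boundary independent fair corner colors, and draw its legs as $\Pi$ does. Require the other boundary legs to be regular. Then

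$$
Z=\sum_{\rm legs}\prod_BM_B
$$

is a CHS partition function with a positive mixture of boundary conditions, multiplied by $e^{-u^2}$ per site.

The following two estimates are proved in Sections V B–V D.

**Lemma 2.** *There are numbers $\epsilon_L$, tending to zero as $L\to\infty$, such that for every regular input*

$$
\sum_{\rm out}|M^{\rm reg}-\Pi|\le\epsilon_L+o(1).
$$

**Lemma 3.** *Let $\epsilon>0$. Take $L$ large, and then $u$ and $|\lambda-3|$ small. For every box and every set $Y$ of its blocks,*

$$
\sum_{\rm legs}\ \prod_{B\in Y}|M_B-\Pi_B|\prod_{B\notin Y}\Pi_B\le\epsilon^{|Y|}.\tag{10}
$$

### B. Domination by a growth process

Let the blocks in a set $U$ carry $M$. Let every other block carry a substochastic kernel supported on regular legs. I bound the resulting weights by probabilities.

A *free line* is a Markov chain that ignores all other lines. At each site it makes each of the two jogs and the turn with probability

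$$
p=u(1+u)e^{\theta/D},
$$

and otherwise goes straight.

*Slab $k$* consists of the levels $kn+1<x+y\le(k+1)n+1$. A regular input leg of a block in layer $k$ is crossed within slab $k$, and a regular output leg within slab $k+1$.

To start the process, toss a coin for the northeast corner color of each block of $U$. These colors are for use by the kernels outside $U$. Also select each possible root in $U$ independently, with odds $e^{\theta|\kappa|}\omega(\kappa)$. Then treat the slabs in order.

1. Select births in the part of $U$ in slab $k$, independently with odds $u^2$.
2. Start independent free lines from the births, the emitted tails, the rods entering $U$, and the *old* lines that survived slab $k-1$. Run each until it leaves the slab.
3. At each site visited, select each possible attached knot independently, with odds $e^{\theta|\kappa|}\omega(\kappa)$.
4. Truncate the lines in order of level. Stop a line when it leaves $U$ or reaches a listed blocked head. Also stop it if its next step is straight and a live perpendicular line occupies the collision position. Within a level, carry out the level-preserving jogs before testing for collisions.
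5. The inputs of the blocks of layer $k$ outside $U$ are now known. Apply their kernels.

A history *represents* a configuration if it has exactly that configuration's births, knots and legs outside $U$, and its free lines follow that configuration's lines. At the last site of such a line, the free line is required to go straight. After that it may continue arbitrarily.

Step 4 recovers the represented configuration, by induction on the level. A blocked head is known in time, because its knot is a root or is attached at no higher level. Two perpendicular rod sites in collision position must both be heads. Such a head, if it is not blocked and makes no jog or turn, belongs to a collision. Thus no history represents two configurations.

Discard a history as soon as it cannot represent any configuration. Let $\mathbb E$ denote expectation with discarded histories counted as zero.

Let $X$ be the total number of free lines started in step 2, over all slabs. For a configuration in $U$, put

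$$
Q=\#{\rm defects}+(\#{\rm jogs}+\#{\rm turns})/D .
$$

Its weight, including the kernels outside $U$, satisfies

$$
e^{\theta Q}\,({\rm weight})\le(2+o(1))^{|U|}\;\mathbb E\big[e^{\eta X};\ \text{the history represents it}\big],\qquad\eta=o(1).\tag{11}
$$

To verify (11), compare factors with (8).

- The coins cost at most $2^{|U|}$.
- The normalization of the births is supplied by $e^{-u^2n^2|U|}$. That of the roots is $e^{o(1)|U|}$, by (7).
- Attached knots give a normalization $1-o(u)$ per visited site.
- A jog or turn has weight at most $ue^{\theta/D}\le p\,(1-o(u))$.
- A straight step has weight $e^{-\lambda u}=(1-3p)e^{o(u)}$. A line makes at most $n$ such steps in a slab.
- The unused part of a free line carries no knot with probability $1-o(1)$, since its mean length is $O(n)$.

### C. Regular blocks: proof of Lemma 2

Apply the construction to one block with fixed regular input. No coin is needed, and $X$ has exponential moments bounded as $u\to0$. Summing (11) gives

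$$
\sum_{\rm out}M^{\rm reg}\le1+o(1).\tag{12}
$$

For a lower bound, run the process of Section IV with the same input. Call its outcome *generic* if:

- no straight segment crosses the whole block;
- the transverse coordinates of parallel segments are at least $D$ apart and at least $D$ from the sides;
- each output side has at most $N_0$ lines.

The first condition fails with probability at most $2N_0e^{-L}+o(1)$. The number of segments is bounded in probability as $u\to0$. A turn or birth falls in a prescribed interval of $O(D)$ coordinates with probability $o(1)$, so the second condition fails with probability $o(1)$. Lemma 1 controls the third. Thus the outcome is generic except with a probability that is small for large $L$.

Consider a generic outcome with a bounded number of segments. Suppose that $m$ of them start in the block and that the total length is $\ell$. Its probability is

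$$
(1+o(1))\,e^{-u^2n^2}u^me^{-u\ell}.\tag{13}
$$

Turn it into CHS configurations as follows. On each segment place at most $D/100$ jogs, at least three steps apart and at least $D/10$ from the ends. Keep the segment's crossing point with the boundary fixed if it has one, and otherwise keep its initial transverse coordinate. Adjust the ends to form joints, and color the regions alternately.

Genericity makes these configurations distinct and free of defects, and they all have the same legs. By (8), their total weight is

$$
(1+o(1))\,e^{-u^2n^2}u^me^{-\lambda u\ell}e^{2u\ell},
$$

where the last factor is the sum over jogs. This agrees with (13).

Hence $M^{\rm reg}$ dominates all but a small part of the output law of Section IV. By (12), the two are close in total variation. By Lemma 1 that law is close to $\Pi$, because the parity of a Bernoulli leg has bias only $(1-2u)^n$. This proves Lemma 2. It also shows that the configurations just constructed carry almost all the weight of $M^{\rm reg}$.

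### D. Irregular blocks: proof of Lemma 3

Let $\epsilon_1$ be the bound in Lemma 2. Expand (10) over the partitions $Y=U\cup V$, with $M^{\rm irr}$ on $U$ and $|M^{\rm reg}-\Pi|$ on $V$. Extract a factor $\epsilon_1^{|V|}$. The kernels outside $U$ are then substochastic, and (11) applies.

**The number of lines.** In slab $k$, let $N_k$ count the old lines, $I_k$ the other lines, and $m_k$ the blocks of $U$ that meet the slab. Then $X=\sum_k(N_k+I_k)$ and $\sum_km_k=2|U|$.

An old free line crosses the slab without turning with probability at most $e^{-L/3}$.

The probability that it turns at least once and leaves at a prescribed point is at most $CL^2u$. To see this, suppose that its last strand is horizontal, starts at height $y$ and must finish at height $y^*$. A free line makes on average at most $CL$ jogs in a slab. It therefore visits height $y-1$ while vertical at most $CL$ times on average, and it turns at each visit with probability $p$. The last strand then needs at least $|y-y^*|$ jogs. The probabilities of this last event sum over $y$ to at most $CL$.

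Surviving lines keep their order. There are at most $Cnm_k$ exit points, so $j$ specified old lines have at most $(Cnm_k)^j/j!$ choices of exits. Let $O_k$ count the surviving old lines. Conditionally on the past and on the starting points,

$$
\mathbb E\,e^{2O_k}\le(1+e^{2-L/3})^{N_k}\sum_j\binom{N_k}{j}\frac{(CL^3m_k)^j}{j!}\le e^{N_k+CL^3m_k}.
$$

The last step uses $z^j/j!\le2^{-j}e^{2z}$. Since $N_{k+1}\le O_k+I_k$, iteration gives

$$
\mathbb E\exp\Big(\sum_kN_k-2\sum_kI_k\Big)\le e^{CL^3|U|}.
$$

The mean number of births is at most $L^2$ per block, and emissions are controlled by (7). A leg drawn by $\Pi$ has law at most $3\nu$. A block of $V$ supplies at most $2N_0$ lines. Consequently

$$
\mathbb E\exp\Big(3\sum_kI_k\Big)\le e^{CL^2|U|+6N_0|V|}.
$$

The Cauchy–Schwarz inequality now yields

$$
\mathbb E\,e^{X/2}\le e^{CL^3|U|+3N_0|V|}.\tag{14}
$$

**Accidents.** A *cell* is a pair consisting of a block of $U$ and a slab that meets it. Its lines are the free lines started in that slab within distance $4n$ of the block. The cell is *crowded* if more than $N_0/2$ of its lines are old, entering or emitted. There are at most $CX/N_0$ crowded cells.

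In an uncrowded cell, follow each line until it leaves the slab or has made $D/10$ jogs and turns. Say that the cell has an *accident* if any of the following occurs.

1. There are more than $N_0/4$ births.
2. A line advances $n/3$ levels without turning.
3. A birth lies within $2D$ of a cut, or a strand jogs or turns within $2D$ of a cut perpendicular to it.
4. A strand created by a birth or turn has its initial transverse coordinate within $2D$ of that of another parallel strand. Initial coordinates are taken within the slab.

Given the past, event 1 has probability at most $e^{CL^2-L^4/4}$. The mean number of strands is at most $CL^5$, so event 2 has probability at most $CL^5e^{-L/7}$.

A line followed in this way makes $O(D)$ steps with its longitudinal coordinate in any given interval of length $4D$. Near the block, a band of that width contains $O(nD)$ possible births. Since $uD\to0$ and $u^2nD\to0$, events 3 and 4 have probability $o(1)$.

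Given the past, cells of one slab that are more than $10n$ apart are independent. Let $\mathcal A$ count the cells with accidents. Hölder's inequality, over a bounded number of classes of cells in each slab, gives for large $L$

$$
\mathbb E\,e^{2\theta\mathcal A}\le2^{|U|}.\tag{15}
$$

**Causes of irregular legs.** Call the part of a line in one slab *wild* if it has at least $D/10$ jogs and turns. I claim that a leg inside $U$ is regular if, within distance $10n$, there is no defect, wild part, crowded cell or accident.

Consider the strands within distance $2n$ of such a leg. Since event 2 does not occur, each spans fewer than $3n/4$ levels. It therefore meets at most two slabs and has fewer than $D/5$ jogs.

A strand that entered $U$ through a regular leg stays at least $D/2$ from the cuts parallel to it, and is too short to reach another leg. Every other strand began with a birth or turn. Since event 3 does not occur, it stays more than $D$ from the cuts parallel to it.

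Thus only strands of the second kind meet the leg. They meet it at right angles and away from its corners. None of their rods ends in the leg: a jog, outgoing turn or birth there is excluded by event 3, while an incoming turn or a collision would require a strand running along the cut.

Suppose two crossings were less than $D$ apart. This would give event 4 in the slab where the later of the two strands began. Finally, there are at most $N_0$ crossings, because the cell is uncrowded and event 1 does not occur. The claim follows.

A wild part with $j$ jogs and turns lies within $10n$ of at most $C(1+j/n)\le Cj/D$ legs. Every block of $U$ has an irregular leg. Hence

$$
c|U|\le Q+X/N_0+\mathcal A.\tag{16}
$$

**Summation.** By (11) and (16), the term belonging to $(U,V)$ is at most

$$
\epsilon_1^{|V|}\,3^{|U|}e^{-c\theta|U|}\;\mathbb E\,e^{(\eta+\theta/N_0)X+\theta\mathcal A}.
$$

We may assume $\eta\le\theta/N_0$. By (14) and Hölder's inequality,

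$$
\mathbb E\,e^{4\theta X/N_0}\le e^{C\theta|U|/L+24\theta|V|}.
$$

Combine this with (15) by Cauchy–Schwarz. For $L\ge\theta$, the term is at most

$$
(Ce^{-c\theta})^{|U|}(\epsilon_1e^{12\theta})^{|V|}.
$$

Choose $\theta$, and then $L$, so that both bases are at most $\epsilon/2$. Summing over $U\subset Y$ proves Lemma 3.

### E. Free energy and correlations

Write $M=\Pi+(M-\Pi)$ in every block. The legs and corners that belong only to $\Pi$-blocks sum to one. The remaining sum factors over groups of blocks that share no corner. Thus $Z$ is the partition function of a hard-core gas of corner-connected sets $Y$. By Lemma 3, their activities have modulus at most $\epsilon^{|Y|}$.

At most $C^m$ such sets of size $m$ contain a given block. For small $\epsilon$, the Kotecký–Preiss theorem [13] therefore applies. The cluster expansion of $\ln Z$ converges absolutely, uniformly in the box. The clusters through a given block contribute $O(\epsilon)$ in total, and those of size at least $m$ contribute $O(e^{-m})$.

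Now multiply the Boltzmann weight by $\prod_x(1+f_x)$, where the $f_x$ form a periodic family of complex local functions. Expand this product, and leave $M$ unexpanded on the set $S$ of blocks that meet the supports of the chosen $f_x$. Since $M\le\Pi+|M-\Pi|$, Lemma 3 bounds each term by

$$
2^{|S|}\epsilon^{|Y|}\prod_{\rm chosen}\|f_x\|_\infty .\tag{17}
$$

The expansion therefore still converges when the $f_x$ are small enough. The free energy is analytic under every small periodic local perturbation, which includes changes of $T$ and of the parameters in (1).

The same expansion, with one or two inserted observables, gives a limiting periodic Gibbs state. Its truncated correlations decay like $e^{-c\,{\rm dist}/n}$.

Every periodic Gibbs state is a tangent to the free energy with respect to perturbations of the same period [14]. Differentiability therefore forces any two such states to agree on all local functions. Fixing $\epsilon$ and $L$ proves (a). The unique state has all the symmetries of (1), so it has no magnetization and no layered or orientational order.

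For (b), take $L$ much larger than $|r_1|+|r_2|$. Use translation invariance to place both sites well inside one block. By (17), their correlation differs by $O(\epsilon)$ from its value in a single block surrounded by $\Pi$.

By Section V C, this value is close to that in the process of Section IV with Bernoulli input. The jogs do not matter, since a segment passes within $D$ of either site only with probability $o(1)$. A staircase between the sites crosses independent bonds, so the correlation in that process is $(1-2u)^{|x_1|+|x_2|}$. Letting $u\to0$, $\lambda\to3$, and then $\epsilon\to0$ with $L\to\infty$, gives (5).

For (c), let $P(\lambda)$ be the limit of $\ln\sum w$ per site. It is convex and nonnegative, and $-u\rho_s$ is a tangent slope in every periodic Gibbs state. The expansion gives $P(3-\delta)=u^2+O(\epsilon/n^2)\le2u^2$. For $\lambda\ge3$, convexity gives

$$
u\rho_s\le\frac{P(3-\delta)-P(3)}{\delta}\le\frac{2u^2}{\delta}.
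$$

## VI. The ordered phases

### A. Oil/water coexistence

Part (d) is a Peierls argument. For the continuum polygonal field, a corresponding result is due to Nicholls [15].

Cover each surfactant by a closed unit square and each bare bond by its dual edge. Call the connected components *contours*. Along a contour, the color is constant within each component of its complement. One can therefore erase the contour and reverse colors and orientations inside it where necessary. This shows that its probability is at most its weight (4).

With $+$ boundary conditions, $\sigma_0\ne+1$ requires a contour that contains or surrounds the origin. Hence

$$
{\rm Prob}(\sigma_0\ne+1)\le\sum_{\text{contours modulo translation}}w\times{\rm width}\times{\rm height}.\tag{18}
$$

Cut the rods wherever their orientation reverses. Each reversal is flanked by two bare bonds, and each bare bond flanks at most two reversals. Since $\gamma>1$, the bare bonds can pay for the extra rods. A rod of length $\ell$ then has weight $ue^{-\lambda u\ell}$, and each defect has weight at most $u^c$.

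These pieces are connected only at rod ends and defects. For given lengths, there are therefore at most $C^k$ connected arrangements of $k$ pieces. Moreover,

$$
\sum_{\ell\ge1}ue^{-\lambda u\ell}\le\frac1\lambda,\qquad \sup_\ell\ \ell ue^{-\lambda u\ell}\le\frac1\lambda.\tag{19}
$$

Choose a longest horizontal rod and a longest vertical rod, of lengths $\ell_h$ and $\ell_v$. The width times the height is at most $Ck^2\ell_h\ell_v$. Remove the interiors of these two rods and mark their ends. If a direction has no rod longer than two sites, omit this step for that direction, whose extent is then at most $Ck$.

Removing either interior alone leaves the contour connected, because the two sides of a rod lie in different components of the complement. Removing both leaves at most two components. If there are two, each removed rod joins them. The horizontal rod then fixes their relative height, and the vertical rod fixes their relative horizontal position.

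Thus the marked components determine $\ell_h$ and $\ell_v$. Use the second bound of (19) for these two rods and the first for all the others. The sum (18) is at most

$$
\sum_{k\ge1}k^2C^k(\lambda^{-1}+u^c)^k,
$$

which is below $\frac14$ for large $\lambda$ and small $u$. Averaging over translations and using the oil–water symmetry proves (d).

### B. The lamellar phase

Let $g=\mu_0-\mu>0$, and let $N_p$ count the surfactants in plaquette $p$. By Section III B, the energy is, up to a constant per site,

$$
\frac g4\sum_p(2-N_p)+\frac W2\,\#\{\text{rod ends}\}+W\Big(\sum_ie_i+\gamma N_b\Big).\tag{20}
$$

A plaquette with $N_p>2$ contains an unsatisfied surfactant. For small $g$, the negative terms are therefore absorbed by the $e_i$. The energy then exceeds a positive constant times the total number of rod ends, defects and plaquettes with $N_p<2$.

A region with none of these consists of parallel rods at spacing two, separated by alternating colors. There are eight such patterns, related by translations and rotations, and (20) gives the Peierls condition for them.

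By Pirogov–Sinai theory [16], finitely many symmetry-related periodic ground states that satisfy the Peierls condition give distinct Gibbs states at low temperature. This proves (e).

## VII. Conclusion

Let $\mu_c(T)$ be the lowest chemical potential above which oil and water always coexist. Parts (a) and (d) give

$$
(3+\delta)\,k_BT\,e^{-(J+K)/k_BT}\ \le\ \mu_c(T)-2A+3(J+K)\ \le\ \lambda_1\,k_BT\,e^{-(J+K)/k_BT}.
$$

Below this boundary lies a strip of disordered fluid. It reaches $T=0$ at the point where the uniform and lamellar ground states meet. For $K=0$ and $A=3J$, the strip is centered on $\mu=3J+3k_BTe^{-J/k_BT}$. By (5), its domains have a size of order $e^{J/k_BT}$.

The direct transition from oil/water coexistence to a dense structured phase, expected in Ref. [4], is thus absent at low temperature. By (c), every periodic phase at $\mu_c$ has an exponentially small surfactant density, and any density jump there is equally small. This agrees qualitatively with the low densities found in the simulations of Ref. [4].

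The theorem does not determine the order of the transition at $\mu_c$, and $T_0$ has not been estimated. It therefore neither confirms nor excludes the tricritical point reported at $k_BT\approx0.52J$. Uniqueness is proved among periodic Gibbs states only. The borderline case $K=J$, in which a bare bond costs as much as a rod, is not covered.

## Appendix: Proof of Lemma 1

All errors below are in total variation, and $n=\lfloor L/u\rfloor$. The rules of Section IV give

$$
{\rm Prob}(t=1\mid l,b)=u+\vartheta(l)(b-u),
$$

where

$$
\vartheta(0)=1-\frac{u}{(1-u)^2},\qquad\vartheta(1)=-\frac u{1-u}.
$$

For small $u$, both values have modulus at most $1-u$. Iterating along a column of height $h$ with bottom input $b$ gives two facts, which also hold for rows.

**(F1)** For any given west inputs, the top output is Bernoulli with error at most $(b+u)(1-u)^h$. Applied to successive columns, this makes the top outputs of a rectangle jointly Bernoulli, with the sum of these errors.

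**(F2)** If the west inputs are Bernoulli, the east outputs and the top output are jointly Bernoulli with the same error. This follows from (F1) by the east–west reflection symmetry.

*Regeneration in a small square.* Fix $\Delta\ge2$ and an integer $m$, and put $d=\lfloor\Delta/u\rfloor$. Give a $d\times d$ square an even input with at most $m$ lines. Its output is empty with probability at least some $c_0(\Delta,m)>0$, uniformly in small $u$.

To see this, first suppress all births and turns. The inputs annihilate in pairs, leaving an even number of parallel lines that cross the square. Pair consecutive survivors, and let the first line of each pair turn into the second. Each such turn has $d$ possible positions, and $du\ge1$. Forbidding all other events costs a factor of at least $e^{-C\Delta^2-Cm\Delta}$.

By symmetry under a half turn, an empty input produces each even output $y$ with at most $m$ lines with probability at least $c_0\nu(y)$. For an empty input we may therefore declare a *success*, with probability bounded below, in such a way that the output on success has law $\nu(\,\cdot\mid\text{even, at most }m\text{ lines})$.

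*Repeated trials.* Try consecutive diagonal squares $(a,a+d]^2$ with $n/4\le a\le n/2-d$. Given the history in $(0,a]^2$, the two inputs of the next square come from independent strips. By (F1), they are Bernoulli with error $CL^4e^{-L/4}$. For large $L$ they are therefore empty with probability at least $e^{-3\Delta}$.

There are of order $L/\Delta$ trials. Some trial thus succeeds, with probability tending to one as $L\to\infty$. Let $a$ mark the first success.

*The outer rectangles.* Run the process in $(0,a]\times(a+d,n]$ and in its mirror image. Neither rectangle depends on the output of the successful square.

By (F1), the mean number of lines entering the first rectangle from below is at most $CL^2$, even when summed over the possible values of $a$. The same holds for the mirror image. By (F1) again, their outputs on the boundary of the large square are jointly Bernoulli, with mean error $CL^2e^{-L/2}$.

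*The remaining square.* Condition on both rectangles. Grow the successful square to $(a,n]^2$, adding one column and one row at a time. Let $b_i$ and $l_i$ be the inputs of its $i$th column and row.

Suppose first that the output of the successful square had law $\nu$. By (F2), the final output would be Bernoulli with error at most

$$
\sum_{i>d}(l_i+b_i+2u)(1-u)^{i-1}.
$$

By (F1), the mean of this sum is at most $Ce^{-\Delta}+CL^4e^{-L/4}$.

Parity is conserved. Conditioning the output of the successful square to be even therefore amounts to conditioning the final output on the correct total parity. This multiplies the error by at most a constant. The restriction to at most $m$ lines adds an error $C\Delta/m$.

The full output is thus close to the following law: Bernoulli on the two outer pieces, and Bernoulli conditioned on the total parity on the rest. The rest contains at least $n$ bonds, so this law is within $C(1-2u)^n$ of the one in Lemma 1. Choosing $\Delta$, then $m$, and then $L$ large completes the proof.

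## References

1. A. Ciach, J. S. Høye and G. Stell, J. Phys. A **21**, L777 (1988); J. Chem. Phys. **90**, 1214 (1989).
2. A. Ciach, J. Chem. Phys. **93**, 5322 (1990); **96**, 1399 (1992).
3. M. Laradji, H. Guo, M. Grant and M. J. Zuckermann, Phys. Rev. A **44**, 8184 (1991).
4. P. A. Slotte, *Phase diagram of a lattice microemulsion model in two dimensions*, arXiv:cond-mat/9207006.
5. G. Gompper and M. Schick, Phys. Rev. A **42**, 2137 (1990).
6. M. W. Matsen and D. E. Sullivan, Phys. Rev. A **46**, 1985 (1992).
7. E. I. Dinaburg and A. E. Mazel, Commun. Math. Phys. **125**, 27 (1989).
8. R. Kotecký, L. Laanait, A. Messager and S. Miracle-Solé, *A spin-one lattice model of microemulsions at low temperatures*, mp_arc 93-203.
9. T. Arak and D. Surgailis, Probab. Theory Relat. Fields **80**, 543 (1989).
10. A. Boyer, J. Casse, N. Enriquez and A. Singh, arXiv:2103.14694; J. Casse, arXiv:2410.00750.
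11. T. Schreiber, arXiv:0802.2115.
12. E. Olivieri and P. Picco, J. Stat. Phys. **59**, 221 (1990).
13. R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
14. H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chs. 15 and 16.
15. G. K. Nicholls, J. Phys. A **34**, L183 (2001).
16. Ya. G. Sinai, *Theory of Phase Transitions: Rigorous Results* (Pergamon, 1982), Ch. 2.
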